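# Exact topological pumping at finite frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** At finite frequency $\omega$ a Thouless pump loses its quantization for two reasons: gaps open between its Floquet bands, and the initial state does not fill a Floquet band. We prove that the first effect can be removed exactly. For every analytic, gapped, finite-range pump and every small $\omega$, a correction of the same hopping range and of size $e^{-c/\omega}$ produces a band that carries exactly the Chern number in every cycle. A switch-on of duration $T$ can load this band with an excitation density $O(\omega^2e^{-cT})$. For the Rice-Mele model we prove a corresponding lower bound, which fixes the switch-on times needed to leave the power-law regime. We also derive the full second-order deviation after a sudden switch-on, and show that a term linear in $\omega$ can occur.

*Introduction.* A filled band taken adiabatically around a cycle transports an integer charge, its Chern number [1]. Experiments [2] run at finite frequency, where this statement is only approximate. The quasienergy crossings that quantization requires generically turn into exponentially small gaps [3,4]. Privitera, Russomanno, Citro and Santoro [5] identified a larger error: a sudden switch-on fills the wrong Floquet states and gives a deviation of order $\omega^2$. They expected this law to be model independent, and asked which switch-on time separates it from exponential accuracy. Such a crossover was later seen numerically in the Harper-Hofstadter model [6].

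Exact pumps at finite frequency are known for special cycles. Malikis and Cheianov [7] obtained a family with complex hoppings from the sinh-Gordon equation. Chiel, Jarzynski and Sau [8] gave a protocol in which the chain is always cut into dimers, and joined it to other ground states by numerical optimization. Further special protocols appear in Ref. [9]. For a general cycle, exact counterdiabatic driving needs hoppings of unbounded range and of strength $O(\omega)$ [8,10]. Its local versions [11], discrete sampling of the cycle [12] and dissipative schemes [13] reduce the error without removing it in general.

In this letter we show that every slow analytic pump, with any number of bands, is exponentially close to an exact pump of the same range and period. We know of no earlier exact result for general cycles at fixed range. We then determine how fast its band can be loaded. All proofs are in the Supplementary Material.

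*Model and Method.* We consider non-interacting fermions on an infinite chain with $q$ sites per cell, and set $\hbar$ and the cell length to one. All single-particle matrices obey $A_{x+q,y+q}=A_{xy}$. They have $q\times q$ blocks $(A_n)_{ab}=A_{a+nq,b}$ and a Bloch form $A(k)=\sum_nA_ne^{-ikn}$. A matrix has range $R$ if $A_{xy}=0$ for $|x-y|>R$.

A *pump* is a Hermitian $H(\varphi)$ of range $R\ge1$, real analytic and $2\pi$-periodic in $\varphi$, whose lowest $r$ bands are separated from the others at all real $(k,\varphi)$. Their projector $P_0(k,\varphi)$ has Chern number

$$
\mathcal C=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\Omega(k),\qquad \Omega(k)=\int_0^{2\pi}d\varphi\; i\,\mathrm{tr}\,P_0[\partial_\varphi P_0,\partial_kP_0]. \tag{1}
$$

For $t\ge0$ we take $\varphi=\omega t$, with period $\tau=2\pi/\omega$. The Rice-Mele (RM) model [14] has $q=2$, $R=r=1$ and

$$
H(k,\varphi)=\mathbf d\cdot\boldsymbol\sigma,\qquad \mathbf d=(-J_1-J_2\cos k,\,-J_2\sin k,\,\Delta), \tag{2}
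$$

with real $J_1,J_2,\Delta$. Reference [5] uses the ellipse $J_{1,2}=J_0\pm\delta_0\cos\varphi$, $\Delta=\Delta_0\sin\varphi$, which has $\mathcal C=1$ for positive parameters.

Below, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $\omega$, on the switch-on time or on the number of cycles. All results hold for every sufficiently small $\omega>0$.

*Floquet theory of invariant bands.* Let $h(k,t)$ be a $\tau$-periodic Hamiltonian with Floquet operator $U(k)$. The current is $\partial_kh$. A Slater determinant with rank-$r$ projector $\rho(k)$ therefore pumps in $m$ cycles the charge [4,15]

$$
Q(m\tau)=\int\frac{dk}{2\pi}\,\mathrm{tr}\,\rho\,\mathcal Q_m,\qquad \mathcal Q_m=iU^{-m}\partial_kU^m=\sum_{j=0}^{m-1}U^{-j}\mathcal Q_1U^j. \tag{3}
$$

The diagonal-ensemble value is $Q_{\rm diag}=\lim_{m\to\infty}Q(m\tau)/m$.

We call *invariant band* an orthogonal projector $P(k,t)$ of rank $r$ that is continuously differentiable on the $(k,t)$ torus and solves $i\partial_tP=[h,P]$. The part of $h$ that is off-diagonal with respect to $P$ is then $i[\partial_tP,P]$, so

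$$
\mathrm{tr}\,P\,\partial_kh=\partial_k\,\mathrm{tr}\,Ph+i\,\mathrm{tr}\,P[\partial_tP,\partial_kP]. \tag{4}
$$

A filled invariant band thus returns to itself after each cycle, having pumped exactly its Chern number.

It also accumulates no noise. Differentiating $[U^m,P]=0$ at $t=0$ gives

$$
[\mathcal Q_m,P]=i\,(U^{-m}\partial_kP\,U^m-\partial_kP). \tag{5}
$$

The off-diagonal blocks of $\mathcal Q_m$, which determine the variance of the pumped charge, are therefore bounded uniformly in $m$.

For any other initial state $\rho$, define the density of excitations

$$
\nu=\int\frac{dk}{2\pi}\,\mathrm{tr}\,\rho(1-P)=\frac12\int\frac{dk}{2\pi}\,\|\rho-P\|_{\rm HS}^2 , \tag{6}
$$

which the dynamics conserves. Each diagonal block of $\rho-P$ has trace norm $\mathrm{tr}\,\rho(1-P)$, and $\|\mathcal Q_m\|\le m\tau\sup\|\partial_kh\|$. Using Eq. (5) for the off-diagonal blocks, we get

$$
|Q(m\tau)-m\,\mathcal C|\le C\,(m\tau\nu+\sqrt\nu), \tag{7}
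$$

where $C$ depends only on $q$ and on bounds for $\partial_kh$ and $\partial_kP$.

The difficulty is the existence of $P$. If $\mathcal C\neq0$, filled and empty quasienergies wind in opposite directions and must cross. Dispersive bands have of order $1/\omega$ such crossings, and generically each of them is avoided [4]. All these gaps must be closed at once, with a fixed number of time-dependent couplings.

*Results.* Our main result is that this can always be done.

**Result 1.** *For every pump there is a Hermitian $V(\varphi)$ of range $R$, continuously differentiable and $2\pi$-periodic, with*

$$
\|V(\varphi)\|\le e^{-c/\omega}, \tag{8}
$$

*such that $H(\omega t)+V(\omega t)$ has an invariant band $\tilde P$. This band is analytic in $k$ in a strip independent of $\omega$, where $\tilde P=P_0+O(\omega)$. When it is filled, $Q(m\tau)=m\,\mathcal C$ for all $m$. If $R=1$, the correction only shifts on-site energies and multiplies hoppings by real factors.*

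We call $H+V$ the *tuned drive*; $V$ depends on $\omega$. A tuned RM cycle is again an RM cycle with real $J_1,J_2,\Delta$. For two bands and $\mathcal C\ne0$, no successful correction can be smaller than half the smallest quasienergy gap, since each quasienergy moves by at most $\sup\|V\|$.

The proof starts from a superadiabatic band [16], which is invariant up to an exponentially small residue. The equation that would remove the residue is singular at the crossings, so we solve it on two lines $\mathrm{Im}\,k=\pm\eta$ that avoid them. In real space, one solution decays below the diagonal and the other above it. We join their decaying halves. Because $H$ has finite range, the mismatch lies within distance $R$ of the diagonal, and this mismatch is $V$. Triangular splittings of this kind come from the theory of integrable systems [17], and closing gaps by small perturbations is familiar for Hill's operator [18].

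Now let the system start from the ground state $P_0(k,0)$, with a sudden switch-on. For two bands write $H=d_0+\mathbf d\cdot\boldsymbol\sigma$ and $E=|\mathbf d|$, and let $\bar E(k)$ be the average of $E$ over the cycle. With primes denoting $\partial_\varphi$, define at $\varphi=0$

$$
p_2=\frac{|\mathbf d\times\mathbf d'|^2}{16E^6},\qquad p_3=\frac{\mathbf d\cdot(\mathbf d'\times\mathbf d'')}{16E^6}. \tag{9}
$$

**Result 2.** *After a sudden switch-on of a tuned two-band drive,*

$$
Q_{\rm diag}=\mathcal C+2\omega\!\int\! dk\,p_2\,\partial_k\bar E+\omega^2\!\int\! dk\Big(2p_3\,\partial_k\bar E-\frac{p_2\Omega}{\pi}\Big)+O(\omega^3). \tag{10}
$$

*The same formula holds for the untuned drive if $\bar E$ is not constant.*

For real hoppings $p_2$ and $\bar E$ are even in $k$, so the linear term vanishes, as in Ref. [5]. In general it does not. Take the ellipse with $0<\delta_0<J_0$ and add a Peierls phase, $k\to k+\alpha(1-\cos\varphi)$. This leaves $p_2=\Delta_0^2/16E^4$ unchanged, and the coefficient of $\omega$ becomes

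$$
-2\alpha\int dk\int\frac{d\varphi}{2\pi}\,(1-\cos\varphi)\,\partial_kp_2\,\partial_kE+O(\alpha^2).
$$

The two $k$-derivatives have opposite signs wherever $\sin k\ne0$, so the coefficient is non-zero for small $\alpha\ne0$. The quadratic law is therefore not model independent.

For the ellipse with $\delta_0=J_0$, the coefficient of $\omega^2$ in Eq. (10) is

$$
-\frac{\Delta_0^2}{128J_0^4}+\frac{\Delta_0}{256J_0^2}\int dk\int\frac{d\varphi}{2\pi}\,\frac{\sin^2k\,\sin^2\varphi}{E}. \tag{11}
$$

The first term is the one derived in Ref. [5] and reported there to fit the numerical data, which we have not recomputed. The second arises because occupations of order $\omega^3$ drift for a time $2\pi/\omega$. For $\Delta_0=3J_0$ we have $2\le E/J_0\le\sqrt{13}$, so it amounts to between 7% and 14% of the first.

We finally optimize the switch-on. During $-T\le t<0$ we allow any piecewise continuous, cell-periodic Hamiltonian of range $R$ whose entries are bounded by a fixed $M\ge\max|H_{xy}|$. This includes all frequency ramps along the cycle. The tuned drive starts at $t=0$. Let $\nu_*(T)$ be the infimum of $\nu$, measured with respect to $\tilde P$, over these protocols.

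**Result 3.** *For every pump and all $T\ge0$ there is a switch-on, made of real nearest-neighbour hoppings and on-site energies, with*

$$
\nu\le C\omega^2e^{-cT},\qquad |Q_{\rm diag}-\mathcal C|\le C\omega\,e^{-cT}. \tag{12}
$$

*Conversely, consider an RM pump for which, at $\varphi=0$, $J_1J_2\neq0$ and $(J_1',J_2',\Delta')$ is not a multiple of $(J_1,J_2,\Delta)$. For each $\epsilon>0$, with constants and frequency threshold depending on $\epsilon$,*

$$
\nu_*(T)\ge\omega^{2+\epsilon}e^{-CT}\qquad(0\le T\le c/\omega). \tag{13}
$$

The hypothesis holds for every ellipse with $\delta_0\neq J_0$. For these pumps Eqs. (12) and (13) give the time scales sought in Ref. [5]:

- If $T=o(\ln(1/\omega))$, then $\nu_*=\omega^{2+o(1)}$, so no protocol changes the exponent of the sudden start.
- Reaching $\nu=\omega^p$, for fixed $p>2$, takes a time $\Theta(\ln(1/\omega))$.
- Reaching $\nu=e^{-b/\omega}$, for fixed $b>0$, takes a time $\Theta(1/\omega)$.

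Equation (12) has no floor: at fixed $\omega$ the error tends to zero as $T\to\infty$. Its protocol is a pulse sequence built by quantum signal processing [19,20]. The lower bound uses the complex branch points of Bloch bands [21]. The target band is more singular there than the ground state, and a short local evolution cannot supply the difference.

*Conclusions.* The gaps that spoil the quantization of a slow Thouless pump can all be closed by an exponentially small retuning at fixed hopping range. The remaining error comes only from loading the band, and it can be made to decay exponentially with the switch-on time.

These results concern clean, non-interacting chains, and exactness is a fine-tuned property. We have not estimated the frequency threshold, whereas the special cycles of Refs. [7,8] also work at frequencies comparable to the gap. The lower bound concerns excitations, whose contributions to the mean charge may cancel, and it excludes a fully dimerized starting point. The optimal rate in Eq. (12) and the extension to continuum lattices remain open.

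## Supplementary Material

### A. Derivation of the almost invariant band

We use the standard superadiabatic iteration [16], and repeat its estimate because we need complex $k$. Suppose that, for $k$ in some domain and $\varphi$ within distance $\sigma$ of a real set $I$, $H$ is bounded and holomorphic and its eigenvalues form two groups a fixed distance apart. For a pump this holds with $I=\mathbb R$ and $|\mathrm{Im}\,k|<\eta_0$, if $\sigma$ and $\eta_0$ are small.

For a small matrix $A$, let $\Pi(A)$ be the spectral projector of $H-A$ that continues $P_0$. By the resolvent formula it is holomorphic, uniformly bounded and uniformly Lipschitz in $A$. For complex $\omega'$ with $|\omega'|\le2\omega$, define

$$
A^{(0)}=0,\qquad P_n=\Pi(A^{(n)}),\qquad A^{(n+1)}=i\omega'[\partial_\varphi P_n,P_n].
$$

Every projector obeys $[[\partial P,P],P]=\partial P$, and $P_n$ commutes with $H-A^{(n)}$. Hence

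$$
i\omega'\partial_\varphi P_n=[H-A^{(n)}+A^{(n+1)},P_n]. \tag{S1}
$$

Shrink the $\varphi$-domain by $s$ at each step. As long as the $A^{(j)}$ remain small, Cauchy's estimate gives $\|A^{(1)}\|\le C\omega/s$ and

$$
\|A^{(n+1)}-A^{(n)}\|\le\frac{C\omega}{s}\,\|A^{(n)}-A^{(n-1)}\|.
$$

Take $s=\sigma/6$ for three steps and $s=eC\omega$ afterwards. For small $a>0$ and $N=\lfloor a/\omega\rfloor$, a width $\sigma/4$ survives $N+1$ steps. By induction all $A^{(n)}$ are $O(\omega)$, and

$$
\|A^{(n+1)}-A^{(n)}\|+\|P_N-P_n\|\le C\omega^3e^{-n}\qquad(2\le n\le N). \tag{S2}
$$

In particular $P_N=P_0+O(\omega)$. Moreover $P_2$ is holomorphic in $\omega'$ in a disc of fixed size.

Set $P=P_N$, $B=A^{(N)}-A^{(N+1)}$, $K=H-B$ and $\beta=e^{-a/\omega}$. For $\varphi=\omega't$,

$$
i\partial_tP=[K,P],\qquad B=O(\beta). \tag{S3}
$$

These matrices are Hermitian for real $k,\varphi,\omega'$. We write $Z^{\rm od}=PZ(1-P)+(1-P)ZP$, and call $Z$ off-diagonal if $Z=Z^{\rm od}$.

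### B. Derivation of a non-resonant line

Let $|Z_n|$ be the sum of the moduli of the entries of a block. We use the submultiplicative norms

$$
\|Z\|_\pm=\sup_t\sum_ne^{\pm\eta n}|Z_n(t)|,\qquad \|Z\|_\eta=\sup_t\sum_ne^{\eta|n|}|Z_n(t)|.
$$

The norm $\|Z\|_+$ is the absolute sum of the Fourier coefficients of $Z(k)$ on the line $\mathrm{Im}\,k=\eta$.

**Lemma.** *There are a real $\omega'=\omega[1+O(e^{-c/\omega})]$ and an $\eta\in[c,\eta_0/2]$ with the following property. For every continuous off-diagonal $S(t)$ of period $\tau'=2\pi/\omega'$, the equation*

$$
i\partial_tY^+-[K,Y^+]=S \tag{S4}
$$

*has a $\tau'$-periodic solution, linear in $S$, with $\|Y^+\|_+\le\Lambda\|S\|_+$ and $\Lambda=\beta^{-1/4}$.*

*Proof.* Fix a large integer $\ell$, and put $\gamma=2\pi/\ell$ and $k_l=l\gamma$ for $l=1,\dots,\ell$. In this proof $C$ is independent of $\gamma$, while the threshold on $\omega$ may depend on it.

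Let $u(k,t)$ be the propagator of $K$, and $u_F=u(k,\tau')$. By (S3), $u_F$ commutes with $P(k,0)$. Call its eigenvalues on the range and on the kernel $\lambda_i$ and $\mu_j$. The function

$$
f(k)=\prod_{i,j}(\lambda_i/\mu_j-1)
$$

is holomorphic and $2\pi$-periodic. The anti-Hermitian part of $K$ is $O(|\mathrm{Im}\,k|)$. Thus $u^{\pm1}$ and $f$ are bounded by $e^{C\gamma/\omega}$ for $|\mathrm{Im}\,k|\le6\gamma$ and $0\le t\le\tau'$.

*Step 1: the points $k_l$.* Let $v=1/\omega'$ vary in $[1/\omega,\,1/\omega+e^{-\gamma/\omega}]$, with $N$ fixed. At real $k$, Rellich's theorem gives analytic eigenvalues $e^{-i\theta(v)}$, with unit eigenvectors in the range or the kernel of $P$. If $\psi(\varphi)$ is the evolved eigenvector, then

$$
\frac{d\theta}{dv}=\int_0^{2\pi}d\varphi\,\langle\psi|\partial_v(vK)|\psi\rangle .
$$

Cauchy's estimate in $\omega'$ gives $\partial_v(vK)=H+O(\beta)$. The vector $\psi$ stays in the range or the kernel of $P=P_0+O(\omega)$. Because of the energy gap, every difference between an empty and a filled phase has a $v$-derivative between two positive constants.

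Each difference therefore lies within $\xi e^{-\gamma/\omega}$ of $2\pi\mathbb Z$ on at most a fraction $C\xi$ of the interval. There are fewer than $q^2\ell$ differences at the points $k_l$. For a small constant $\xi$, some $v$ avoids all these sets. We fix this $v$, and obtain $|f(k_l)|\ge e^{-C\gamma/\omega}$ for all $l$.

*Step 2: a whole line.* We use the minimum modulus theorem [22]. Let $g$ be holomorphic on $|z|\le2e\gamma$, with $g(0)=1$, and let $0<\zeta\le3e/2$. Then on $|z|\le\gamma$, outside discs whose radii sum to at most $4\zeta\gamma$,

$$
\ln|g|\ge-\Big(2+\ln\frac{3e}{2\zeta}\Big)\ln\max_{|z|\le2e\gamma}|g|.
$$

Apply this to $g(z)=f(k_l+z)/f(k_l)$ with $\zeta=\gamma/300$. The discs $|k-k_l|\le\gamma$ cover $0\le\mathrm{Im}\,k\le\gamma/2$ modulo $2\pi$. The exceptional diameters sum to at most $16\pi\zeta<\gamma/4$, so a line $\mathrm{Im}\,k=\eta\in[\gamma/4,\gamma/2]$ misses all exceptional discs. On this line

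$$
|f|\ge\exp[-C\gamma\ln(1/\gamma)/\omega].
$$

*Step 3: the equation.* On the same line, (S4) is solved by

$$
Y^+(t)=u(t)\Big[Z-i\int_0^tu^{-1}Su\,dt'\Big]u(t)^{-1}.
$$

This is periodic if $u_F^{-1}Zu_F-Z=-i\int_0^{\tau'}u^{-1}Su\,dt'$. The right side is off-diagonal with respect to $P(k,0)$. On such matrices the map on the left has eigenvalues $(\lambda_i/\mu_j)^{\pm1}-1$.

Extend this map by the identity on block-diagonal matrices. It becomes a holomorphic $q^2\times q^2$ matrix, with entries at most $e^{C\gamma/\omega}$ and determinant at least $|f|^2e^{-C\gamma/\omega}$ in modulus. By Cramer's rule and Cauchy's estimate, its inverse and the $k$-derivative of its inverse are at most $\exp[C\gamma\ln(1/\gamma)/\omega]$ on the line. The same holds for $u^{\pm1}$ and their derivatives.

The absolute sum of the Fourier coefficients of a function $g$ is at most $C\sup(|g|+|\partial_kg|)$. Hence $\|Y^+\|_+\le\exp[C\gamma\ln(1/\gamma)/\omega]\,\|S\|_+$. We choose $\ell$ so that $C\gamma\ln(1/\gamma)\le a/4$. ∎

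### C. Derivation of the finite-range correction (Result 1)

We first work at frequency $\omega'$. Let $\vartheta$ be the step function with $\vartheta(0)=1/2$, and define

$$
(\mathsf T_\pm Z)_{xy}=\vartheta(\pm(x-y))\,Z_{xy},\qquad \mathcal LZ=i\partial_tZ-[H,Z].
$$

Then $\mathsf T_++\mathsf T_-=1$, $(\mathsf T_+Z)^\dagger=\mathsf T_-Z^\dagger$ and $\|\mathsf T_\pm Z\|_\eta\le\|Z\|_\pm$. Also

$$
\mathcal L\,\mathsf T_\pm Z=\mathsf T_\pm\mathcal LZ\pm D(Z),\qquad D(Z)=\mathsf T_+[H,Z]-[H,\mathsf T_+Z]. \tag{S5}
$$

The entries of $D(Z)$ are the finite sums

$$
D(Z)_{xy}=\sum_w\Big\{H_{xw}Z_{wy}\big[\vartheta(x-y)-\vartheta(w-y)\big]-Z_{xw}H_{wy}\big[\vartheta(x-y)-\vartheta(x-w)\big]\Big\}.
$$

If $|x-y|>R$, the step functions agree in every term with a non-zero entry of $H$. So *$D(Z)$ has range $R$, whatever $Z$ is*. For the same reason it involves only entries of $Z$ within distance $R$ of the diagonal. It is Hermitian if $Z$ is. On the outermost diagonal,

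$$
D(Z)_{xy}=\tfrac12H_{xy}(Z_{yy}-Z_{xx})\qquad(x-y=R). \tag{S6}
$$

Consider the real Banach space of continuous, $\tau'$-periodic, Hermitian, off-diagonal $S$, with norm $\|S\|_\eta$. Take $Y^+$ from the Lemma. Then $Y^-=-(Y^+)^\dagger$ also solves (S4), and $\|Y^-\|_-=\|Y^+\|_+$. Define

$$
Y=\mathsf T_+Y^++\mathsf T_-Y^-,\qquad V=D(Y^+-Y^-),\qquad G=\mathsf T_+[B,Y^+]+\mathsf T_-[B,Y^-].
$$

All three are real-linear in $S$. The matrix $Y$ is anti-Hermitian, while $Y^+-Y^-$, $V$ and $G$ are Hermitian. Since $\mathcal LY^\pm=S-[B,Y^\pm]$, Eq. (S5) gives

$$
\mathcal LY=S-G+V. \tag{S7}
$$

We have $\|B\|_\eta\le C\beta$ and $\|P\|_\eta\le C$, because $\eta\le\eta_0/2$. Hence

$$
\|Y\|_\eta+\|V\|_\eta+\|\mathcal LY\|_\eta\le C\Lambda\|S\|_\eta,\qquad\|G\|_\eta\le C\beta\Lambda\|S\|_\eta. \tag{S8}
$$

Now make the unitary change of frame $\psi=e^Y\chi$. Since $\mathcal L$ is a derivation, $H+V$ becomes

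$$
H_Y=H+e^{-Y}Ve^Y-\int_0^1e^{-sY}(\mathcal LY)e^{sY}ds=H+V-\mathcal LY+\mathcal N .
$$

Here $\mathcal N$ is a Hermitian, convergent power series in $Y$, $V$ and $\mathcal LY$ that starts at second order. By (S7), $H_Y-K=B+G+\mathcal N-S$. This commutes with $P$ precisely when

$$
S=(B+G+\mathcal N)^{\rm od}. \tag{S9}
$$

Consider the ball $\|S\|_\eta\le2\|B^{\rm od}\|_\eta=O(\beta)$. The right side of (S9) equals $B^{\rm od}$ at $S=0$. By (S8), its Lipschitz constant on the ball is $O(\Lambda^2\beta)=O(\beta^{1/2})$. It is therefore a contraction of the ball and has a fixed point.

At the fixed point $i\partial_tP=[H_Y,P]$, so

$$
\tilde P=e^YPe^{-Y}
$$

is an invariant band of $H+V$. The matrices $Y$ and $V$ are continuously differentiable in $t$ by (S4), and $Y$, $\partial_tY$ and $V$ are $O(\beta^{3/4})$. Thus $\tilde P=P_0+O(\omega)$ for $|\mathrm{Im}\,k|\le\eta$. Projectors at distance less than one are homotopic, so the Chern number of $\tilde P$ is $\mathcal C$.

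To return to frequency $\omega$, regard all matrices as functions of $\varphi$ and multiply $H+V$ by $\omega/\omega'=1+O(e^{-c/\omega})$. This only rescales time, and the change can be included in $V$. The statement for $R=1$ follows from (S6), because the diagonal of $Y^+-Y^-$ is real. In the RM model we drop the uniform part of the on-site shift. This proves Result 1.

Cauchy's estimate in $\omega'$ also gives, in the strip and with one $\varphi$-derivative,

$$
\tilde P=P_N\big|_{\omega'=\omega}+O(e^{-c/\omega}). \tag{S10}
$$

From now on $P_n$ is evaluated at $\omega'=\omega$.

### D. Derivation of the sudden switch-on formula (Result 2)

A scalar term in the Hamiltonian adds a total $k$-derivative to the integrand of Eq. (3), so we take $H$ and $V$ traceless. Put $\mathbf n=\mathbf d/E$. By (S2) and (S10), $\tilde P=(1-\mathbf m\cdot\boldsymbol\sigma)/2$ with

$$
\mathbf m=\mathbf n+\omega\mathbf n_1+\omega^2\mathbf n_2+O(\omega^3).
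$$

The coefficients are those of $P_2$. Equation (S1) and normalization give $\mathbf n'=2E\,\mathbf n\times\mathbf n_1$, $\mathbf n_1'=2E\,\mathbf n\times\mathbf n_2$ and $\mathbf n\cdot\mathbf n_1=0$. Therefore

$$
\mathbf n_1=-\frac{\mathbf d\times\mathbf d'}{2E^3},\qquad \mathbf n_1\cdot\mathbf n_2=\frac{\mathbf n_1'\cdot\mathbf n'}{4E^2}=\frac{\mathbf d\cdot(\mathbf d'\times\mathbf d'')}{8E^6}. \tag{S11}
$$

The initial occupation of $1-\tilde P$ is $p=|\mathbf m-\mathbf n|^2/4=\omega^2p_2+\omega^3p_3+O(\omega^4)$.

Let $e^{\mp i\theta(k)}$ be the eigenvalues of the tuned Floquet operator on $\tilde P$ and $1-\tilde P$. The diagonal entries of $\mathcal Q_m$ are $\pm m\,\partial_k\theta$, and the others are bounded by Eq. (5). Hence

$$
Q_{\rm diag}=\int\frac{dk}{2\pi}(1-2p)\,\partial_k\theta=\mathcal C-\int\frac{dk}{\pi}\,p\,\partial_k\theta .
$$

Since $\mathrm{tr}\,\tilde P(H+V)=-E+O(\omega^2)$, integrating Eq. (4) over a period gives

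$$
\partial_k\theta=-\tau\,\partial_k\bar E+\Omega+O(\omega), \tag{S12}
$$

uniformly in a fixed strip. Substitution yields Eq. (10).

For the untuned drive, $\mathcal Q_m/m$ converges boundedly to the part of $\mathcal Q_1$ that commutes with $U$. Both $U$ and $\mathcal Q_1$ are within $\delta^2=e^{-c/\omega}$ of their tuned values. Where $|\sin\theta|\ge\delta$, the eigenprojectors differ by $O(\delta)$, so the limiting integrands differ by $O(\tau\delta)$.

It remains to bound the set $|\sin\theta|<\delta$. If the analytic function $\bar E$ is not constant, (S12) lets us cover the Brillouin zone by finitely many fixed intervals, on each of which $|\partial_k^j\theta|\ge1$ for some fixed $j\ge1$. On such an interval the van der Corput sublevel estimate bounds the measure of $\{|\theta-\pi l|<2\delta\}$ by $C\delta^{1/j}$. Only $O(1/\omega)$ integers $l$ occur, and the integrand is $O(1/\omega)$. The contribution of this set is exponentially small, which proves Result 2.

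For Eq. (11), insert $p_2=\Delta_0^2/256J_0^4$, $p_3=-\Delta_0\sin k/512J_0^4$ and $\partial_kE=-J_0^2\sin^2\varphi\,\sin k/E$.

### E. Derivation of the loading protocol (Result 3, upper bound)

At $\varphi=0$, the matrix

$$
W_*=\big[\tilde PP_0+(1-\tilde P)(1-P_0)\big]\big[1-(\tilde P-P_0)^2\big]^{-1/2}
$$

conjugates $P_0$ into $\tilde P$ and is unitary for real $k$. It is periodic, holomorphic and $1+O(\omega)$ in a fixed strip $|\mathrm{Im}\,k|\le\eta_1$. Dividing by $(\det W_*)^{1/q}$, we may assume that its determinant is one.

Choose a basis $g_1,\dots,g_{q^2-1}$ of traceless Hermitian matrices, each a Pauli matrix on two sites of the cell. By the inverse function theorem, $W_*=\prod_je^{if_j(k)g_j}$. The $f_j$ are periodic, holomorphic and $O(\omega)$ in the strip, and real for real $k$. It suffices to approximate one factor $e^{if\sigma_1}$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, in some order, on two sites $x<y$ of the cell.

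Put $\delta=e^{-\eta_1n/2}$. Let $f_c$ and $f_s$ be the Fourier truncations of $\cos f$ and $\sin f$ at degree $n$. Their errors are $O(\omega^2\delta^2)$ and $O(\omega\delta^2)$, so $f_c^2+f_s^2=1+O(\omega^2\delta^2)$. After multiplying both by a suitable constant $1-O(\omega^2\delta^2)$, we have

$$
0\le1-f_c^2-f_s^2\le C\omega^2\delta^2 .
$$

By the Fejér-Riesz theorem this difference is $|w|^2$, for a trigonometric polynomial $w$ of degree at most $n$. Then

$$
f_c+if_s\sigma_1+i(\mathrm{Re}\,w)\sigma_2+i(\mathrm{Im}\,w)\sigma_3
$$

is an $SU(2)$-valued trigonometric polynomial within $O(\omega\delta)$ of $e^{if\sigma_1}$.

Every such polynomial of degree at most $n$ equals $G_0ZG_1Z\cdots ZG_{2n}$, with constant $G_j\in SU(2)$ and $Z=e^{ik\sigma_z/2}$ [20]. Since $Z$ and $Z^{-1}$ are conjugate in $SU(2)$, it is also a product of $2n+1$ factors of the forms $G$ and $Z^{-1}GZ$. The first form acts on the sites $(x,y)$ and their translates, and the second on $(y,x+q)$ and their translates.

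Each factor thus acts within disjoint blocks of $q$ consecutive sites. A unitary on such a block is a product of boundedly many on-site phases and rotations between neighbours. On-site energies and real hoppings of strength $M$ generate each of these in bounded time.

We obtain $W_*$ up to an error $O(\omega\delta)$ in a time $Cn$, so that $\nu\le C\omega^2e^{-\eta_1n}$. Take the largest $n$ that fits in the time $T$, and set the Hamiltonian to zero for the remainder. If none fits, doing nothing already gives $\nu=O(\omega^2)$. Together with Eq. (7), this proves Eq. (12).

### F. Derivation of the minimal switch-on time (Result 3, lower bound)

All quantities are taken at $\varphi=0$, and $k$ is taken modulo $2\pi$. Since the band gap is open and $J_1J_2\ne0$, the function

$$
E^2=\Delta^2+J_1^2+J_2^2+2J_1J_2\cos k
$$

has exactly one zero $k_*$ with $\mathrm{Im}\,k_*>0$. This zero is simple, and $H(k_*)\ne0$.

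We claim that $\mathbf d\times\mathbf d'\neq0$ at $k_*$. Otherwise $H'=\lambda H$ there, that is,

$$
\Delta'=\lambda\Delta,\qquad J_1'+J_2'e^{\pm ik_*}=\lambda\,(J_1+J_2e^{\pm ik_*}).
$$

Since $e^{ik_*}\ne e^{-ik_*}$, this gives $(J_1',J_2',\Delta')=\lambda(J_1,J_2,\Delta)$, contrary to the hypothesis.

Fix a small circle $\Gamma$ around $k_*$. Let $\mathcal D$ be the cylinder $0<\mathrm{Im}\,k<y$ with a smaller disc around $k_*$ removed. Let $\kappa(k)$ be the harmonic measure of the real circle in $\mathcal D$. The harmonic measure of the top is at most $\mathrm{Im}\,k/y$, and that of the hole tends to zero with its radius. We can therefore fix $\mathcal D$ so that $\kappa\ge(1+\epsilon/4)^{-1}$ on $\Gamma$.

Section A applies locally near the closure of $\mathcal D$, with $I=\{0\}$ and uniform constants, up to an order $n=\lfloor a'/\omega\rfloor\le N$. Changing the sign of $E$ replaces every $P_j$ by $1-P_j$ and leaves every $A^{(j)}$ unchanged. Thus $g=E(1-2P_n)$ is single valued and holomorphic near the closure of $\mathcal D$. By (S2) and (S11),

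$$
g=\Big[\mathbf d-\omega\,\frac{\mathbf d\times\mathbf d'}{2E^2}\Big]\cdot\boldsymbol\sigma+O(\omega^2).
$$

Let $W(k)$ be the propagator of any allowed switch-on. It is entire and periodic in $k$, and $\|W^{\pm1}\|\le e^{CT}$ on $\mathcal D$. The holomorphic matrix $F=WHW^{-1}-g$ has three properties.

1. On $\mathcal D$ we have $\|F\|\le Ce^{CT}$.
2. The term $WHW^{-1}$ does not contribute to $\oint_\Gamma F\,dk$, while the term of order $\omega$ in $g$ has a non-zero residue. Hence $\|F(k_1)\|\ge c\omega$ at some $k_1\in\Gamma$.
3. For real $k$ we have $F=2E(P_n-\rho)$, where $\rho=WP_0W^\dagger$. By Eqs. (6), (S2) and (S10), $\|F\|_{L^2}\le C(\sqrt\nu+e^{-c/\omega})$ on the real circle.

The function $\ln\|F\|$ is subharmonic. Seen from $\Gamma$, harmonic measure has a bounded density on the real circle. Jensen's inequality then gives, with $\kappa=\kappa(k_1)$,

$$
c\,\omega\le\|F(k_1)\|\le\big(C\|F\|_{L^2}\big)^{\kappa}\big(Ce^{CT}\big)^{1-\kappa}.
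$$

It follows that

$$
\sqrt\nu+e^{-c/\omega}\ge c\,\omega^{1+\epsilon/4}e^{-CT}.
$$

If $\omega T$ is below a small constant, the term $e^{-c/\omega}$ is less than half of the right side. Squaring, and absorbing the prefactor in $\omega^{\epsilon/2}$, gives Eq. (13). ∎
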